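# A short proof of the rigidity of symmetric doubly periodic water waves near shear flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seth, Varholm, Wahlén and Weber proved that symmetric doubly periodic water waves bifurcating from a non-uniform, non-stagnant shear flow $U(z)e_1$ are two-dimensional to leading order. We give a short, self-contained proof under weaker hypotheses. The first-order cross-stream velocity is expressed through one scalar function $\phi$. The averaged Euler equations then show that the streamwise mean of $|\nabla\phi|^2$ is independent of the transverse variable wherever $U'\neq0$. The highest transverse frequency of $\phi$ violates this condition unless that frequency is zero.

## 1. The result

Let $p$ denote the dynamic pressure, that is, the pressure plus $gz$. A steady wave in the domain $-d<z<\eta(x,y)$ satisfies the Euler equations and the kinematic boundary conditions
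$$
\operatorname{div}(u_j\,u)+\partial_jp=0\quad(j=1,2,3),\qquad \operatorname{div}u=0, \tag{1}
$$
$$
u_3=0\ \text{ on } z=-d,\qquad u_3=u_1\eta_x+u_2\eta_y\ \text{ on } z=\eta. \tag{2}
$$
Capillary-gravity waves also satisfy the dynamic condition
$$
p=g\eta-\sigma\operatorname{div}\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}\quad\text{on } z=\eta,\qquad g,\sigma>0. \tag{3}
$$
Fix periods $\lambda_1$ in $x$ and $\lambda_2$ in $y$. A solution is *symmetric* if it has these periods and the following parities:

- $u_1$, $p$ and $\eta$ are even in $x$ and in $y$;
- $u_2$ is odd in $x$ and in $y$;
- $u_3$ is odd in $x$ and even in $y$.

We write $\langle f\rangle$ for the mean of $f$ over one period in $x$.

We state the theorem in the flattened variables of [1]. Put $\Omega=\mathbb R^2\times(-d,0)$ and $\Phi(x,y,z)=(x,y,z+(1+z/d)\eta)$, and define $\bar u,\bar p$ on $\overline\Omega$ by
$$
u\circ\Phi=\frac{D\Phi\,\bar u}{\det D\Phi},\qquad p\circ\Phi=\bar p. \tag{4}
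$$

**Theorem.** *Let $U\in C^2([-d,0])$ be non-constant and have no zeros. Let $(u^\epsilon,p^\epsilon,\eta^\epsilon)$ be symmetric solutions of (1)–(2) such that, along a sequence of nonzero $\epsilon\to0$,*
$$
(\bar u^\epsilon,\bar p^\epsilon,\eta^\epsilon)=(Ue_1,0,0)+\epsilon\,(w,P,h)+o(\epsilon) \tag{5}
$$
*in $C^1(\overline\Omega;\mathbb R^3)\times C^1(\overline\Omega)\times C^2(\mathbb R^2)$. Assume that either*

*(a) the solutions satisfy (3), or*

*(b) $h$ is a trigonometric polynomial and $\langle h\rangle$ is constant.*

*Then $w_2=0$, and $w_3$, $P$ and $h$ are independent of $y$.*

### Previous work

For $C^2$ curves of $C^2$ solutions, which satisfy (5), case (a) is the main theorem of Seth, Varholm, Wahlén and Weber [1, Theorem 3.1].

They also allow any other dynamic condition for which the linearized problem admits only finitely many nonzero surface wave vectors, each with nonzero $x$-component [1, Remark 5.2]. Under such a condition, $h$ is a constant plus a finite sum of those modes, so (b) holds. The theorem above therefore contains both parts of their result.

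Li and Yang [2] treat hydroelastic waves by the same method as [1], and I know of no other proof. For constant $U$ the conclusion is false [3, 4].

### What is new

The proof in [1] determines the kernel of the linearization, using a Riccati equation with explicit sub- and supersolutions. It then expands the flattened equations to second order, takes a curl, cancels the terms created by the flattening, and inserts the kernel mode by mode. Cross terms are excluded by a monotonicity property of the dispersion relation. The argument without that property is sketched in a remark.

Three observations replace these computations.

1. In physical variables, the averaged cross-stream momentum flux is exactly quadratic in $(u_2,u_3)$. No second-order expansion is needed.
2. In terms of a weighted potential $\phi$, the divergence of this flux is computed in one line, (10), without Fourier series or knowledge of the kernel.
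3. The highest transverse frequency produces no cross terms, whatever the dynamic condition.

As a by-product, a first-order expansion along a sequence suffices in place of a $C^2$ curve.

From [1] I keep the idea of using the mean streamwise vorticity balance as the obstruction, the elementary identity (13), and the idea of differentiating the obstruction in $z$ and arguing from the bed. Physically, the obstruction is the forcing of streamwise vortices by crossing waves on a shear flow, known from the formal theories of Craik [5] and Craik and Leibovich [6]. The proof below uses no result from these references.

## 2. Proof

### Step 1. Linearization and the potential

Put $\xi=(1+z/d)h$. Then $\Phi^{-1}=\mathrm{id}-\epsilon\xi e_3+o(\epsilon)$, so (4) and (5) give, locally uniformly in $\Omega$,
$$
u^\epsilon=Ue_1+\epsilon v+o(\epsilon),\quad p^\epsilon=\epsilon P+o(\epsilon),\qquad v:=w-(U\xi)_z\,e_1+U\xi_x\,e_3. \tag{6}
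$$
The functions $v,P$ belong to $C^1(\overline\Omega)$ and have the parities of $u,p$. Since (1) is in divergence form, we may linearize it in the sense of distributions:
$$
Uv_x+U'v_3\,e_1+\nabla P=0,\qquad \operatorname{div}v=0. \tag{7}
$$
By continuity, (7) holds pointwise. Conditions (2) say that $\bar u_3=0$ on $\partial\Omega$. Hence $w_3=0$ and $v_3=U\xi_x$ there.

Averaging the last two components of the momentum equation in (7) shows that $\langle P\rangle$ is a constant $c$. Define
$$
\phi(x,y,z)=\int_0^x\bigl(c-P(s,y,z)\bigr)\,ds .
$$
This function is periodic, odd in $x$ and even in $y$. Since $v_2$ and $v_3$ vanish at $x=0$, integrating the same two components in $x$ gives
$$
\nabla\phi=(c-P,\;Uv_2,\;Uv_3). \tag{8}
$$
In particular $\phi\in C^2(\overline\Omega)$. By (8) and the first component of (7),
$$
\operatorname{div}(U^{-2}\nabla\phi)=-\frac{P_x+U'v_3}{U^2}+\frac{\partial_yv_2+\partial_zv_3}{U}=\frac{\operatorname{div}v}{U}.
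$$
Thus
$$
\operatorname{div}(U^{-2}\nabla\phi)=0,\qquad \phi_z|_{z=-d}=0,\qquad \phi_z|_{z=0}=U(0)^2h_x. \tag{9}
$$

### Step 2. The obstruction

Let $E(y,z)=\frac12\langle|\nabla\phi|^2\rangle$. For $-d<z<\min\eta^\epsilon$, averaging (1) gives the exact equations
$$
\partial_y\langle u^\epsilon_2u^\epsilon_j\rangle+\partial_z\langle u^\epsilon_3u^\epsilon_j\rangle=-\partial_j\langle p^\epsilon\rangle,\qquad j=2,3.
$$
Divide by $\epsilon^2$. By (6), the left side converges in distributions on $\mathbb R\times(-d,0)$ to
$$
\partial_y\langle v_2v_j\rangle+\partial_z\langle v_3v_j\rangle
=\bigl\langle\operatorname{div}(\partial_j\phi\;U^{-2}\nabla\phi)\bigr\rangle
=U^{-2}\langle\nabla\partial_j\phi\cdot\nabla\phi\rangle
=U^{-2}\partial_jE. \tag{10}
$$
The first equality uses (8) and the fact that $x$-derivatives have mean zero. The second uses (9).

So the planar vector field
$$
U^{-2}\nabla E=\nabla(U^{-2}E)+2U^{-3}U'E\,e_3
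$$
is a distributional limit of gradients. Its curl $2U^{-3}U'E_y$ therefore vanishes:
$$
U'E_y=0. \tag{11}
$$

### Step 3. There are only finitely many modes

Write the Fourier series
$$
\phi\sim\sum_{k,l}Q_{kl}(z)\sin(kx)\,e^{ily},\qquad h-\langle h\rangle\sim\sum_{k,l}h_{kl}\cos(kx)\,e^{ily},
$$
where $0<k\in\frac{2\pi}{\lambda_1}\mathbb Z$ and $l\in\frac{2\pi}{\lambda_2}\mathbb Z$. Since $\phi$ is real and even in $y$, the coefficient $Q_{kl}=Q_{k,-l}$ is real. With $Q=Q_{kl}$ and $\kappa=\sqrt{k^2+l^2}$, problem (9) becomes
$$
(U^{-2}Q')'=\kappa^2U^{-2}Q,\qquad Q'(-d)=0,\qquad Q'(0)=-kU(0)^2h_{kl}. \tag{12}
$$
Call $(k,l)$ *active* if $Q\not\equiv0$. In that case $Q(-d)\ne0$, by uniqueness for the initial value problem. Multiplying (12) by $Q$ and integrating gives
$$
\frac{Q(z)Q'(z)}{U(z)^2}=\int_{-d}^z\frac{Q'^2+\kappa^2Q^2}{U^2}>0\qquad(-d<z\le0). \tag{13}
$$

We claim that *only finitely many modes are active, and $\langle h\rangle$ is constant.* In case (b) this is immediate, since an active mode has $h_{kl}\neq0$ by (12) and (13).

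In case (a), linearizing (3) gives $c-\phi_x=(g-\sigma\Delta)h$ on $z=0$. The mean of this equation is $(g-\sigma\partial_y^2)\langle h\rangle=c$, so the periodic function $\langle h\rangle$ is constant. The other Fourier coefficients give $-kQ(0)=(g+\sigma\kappa^2)h_{kl}$. With $M=\max U^2$, (12) and (13) now yield
$$
\int_{-d}^0(Q'^2+\kappa^2Q^2)\le\frac{Mk^2}{g+\sigma\kappa^2}\,Q(0)^2\le\frac M\sigma\,Q(0)^2 .
$$
For an active mode with $\kappa\ge1/d$, it follows that
$$
0<Q(0)^2=\int_{-d}^0\bigl((1+z/d)Q^2\bigr)'\le\int_{-d}^0\bigl(\kappa Q^2+2|QQ'|\bigr)\le\frac2\kappa\int_{-d}^0(Q'^2+\kappa^2Q^2)\le\frac{2M}{\sigma\kappa}\,Q(0)^2 .
$$
Hence $\kappa\le2M/\sigma$, which proves the claim.

### Step 4. The highest transverse frequency

Suppose that $\phi_y\not\equiv0$. Let $m>0$ be the largest $l$ occurring in an active mode, and write $Q_k=Q_{km}$. The sums below run over the finite, nonempty set of $k$ for which $(k,m)$ is active.

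In $\nabla\phi\cdot\nabla\phi$, the transverse frequency $2m$ arises only as $m+m$. Products of modes with different $k$ have mean zero in $x$. So the coefficient of $e^{2imy}$ in $E$ is
$$
F=\frac14\sum_k\bigl(Q_k'^2+(k^2-m^2)Q_k^2\bigr),
$$
and (11) gives $U'F=0$. By (12), $Q_k''=2(U'/U)Q_k'+(k^2+m^2)Q_k$. Therefore
$$
F'=A+\frac{U'}{U}B,\qquad\text{where}\quad A=\sum_kk^2Q_kQ_k',\quad B=\sum_kQ_k'^2 .
$$
Every term of $A$ is positive on $(-d,0)$ by (13), so
$$
\theta=\frac{U'}{U}\,\frac BA
$$
is continuous on that interval.

On the nonempty open set where $U'\ne0$ we have $F=0$, hence $F'=0$, hence $\theta=-1$. Everywhere else $\theta=0$. By continuity, $\theta\equiv-1$. On the other hand, $Q_k'(-d)=0\ne Q_k(-d)$ implies
$$
0\le\frac BA\le\sum_k\frac{Q_k'}{k^2Q_k}\longrightarrow0\qquad\text{as } z\to-d .
$$
Thus $\theta\to0$ at the bed, a contradiction.

We conclude that $\phi_y\equiv0$. By (8) and (9), $v_2=0$, and $v_3$, $P$ and $h_x$ are independent of $y$. Since $\langle h\rangle$ is constant, $h$ is independent of $y$ as well. Finally, (6) shows that $w_2=v_2=0$ and that $w_3=v_3-(1+z/d)Uh_x$ is independent of $y$. $\qquad\blacksquare$

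## References

[1] D. S. Seth, K. Varholm, E. Wahlén and J. Weber, *Rigidity of symmetric doubly-periodic water waves near shear flows*, Nonlinearity **39** (2026), 035015. Numbering refers to arXiv:2504.20221.

[2] J. Li and S. Yang, *Hydroelastic waves near shear flows*, arXiv:2609.21778 (2026).

[3] J. Reeder and M. Shinbrot, *Three-dimensional, nonlinear wave interaction in water of constant depth*, Nonlinear Anal. **5** (1981), 303–323.

[4] D. S. Seth, K. Varholm and E. Wahlén, *Symmetric doubly periodic gravity-capillary waves with small vorticity*, Adv. Math. **447** (2024), 109683.

[5] A. D. D. Craik, *A wave-interaction model for the generation of windrows*, J. Fluid Mech. **41** (1970), 801–821.

[6] A. D. D. Craik and S. Leibovich, *A rational model for Langmuir circulations*, J. Fluid Mech. **73** (1976), 401–426.
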